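\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\vecb{{\boldsymbol b}}
\def\veck{{\boldsymbol k}}
\def\vecm{{\boldsymbol m}}
\def\vecp{{\boldsymbol p}}
\def\vecs{{\boldsymbol s}}
\def\vecv{{\boldsymbol v}}
\def\vecx{{\boldsymbol x}}
\def\vecxi{{\boldsymbol\xi}}
\def\vecnull{{\boldsymbol 0}}
\def\scrA{{\mathcal A}}
\def\scrD{{\mathcal D}}
\def\scrS{{\mathcal S}}
\def\scrT{{\mathcal T}}
\def\fC{{\mathfrak C}}
\def\Re{\operatorname{Re}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\def\vol{\operatorname{vol}}
\def\law{\operatorname{law}}
\def\diag{\operatorname{diag}}
\def\trans{\,^{\mathrm t}\!}

\title{Smallest denominators and bounded densities}
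\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Marklof's limit theorems [Bull. Lond. Math. Soc. 56 (2024), 1920--1938] for the smallest denominator of a rational point in a small, randomly translated subset of $\RR^n$. These assert convergence of the distribution and of all moments of order $\alpha$ with $|\Re\alpha|<n+1$, under continuous and under discrete sampling. They contain the Chen--Haynes asymptotics and the Kruyswijk--Meijer conjecture. Our proof rests on one observation: after a bounded random perturbation, the lattice that encodes the problem has a bounded density with respect to Haar measure. This removes the need for mixing and for escape-of-mass estimates, and treats both kinds of sampling at once.
\end{abstract}

\maketitle

\section{Introduction (the one-dimensional case)}

Let $\scrA\subset\RR$ be an interval of length one, and write $q_{\min}(x,\delta,\scrA)$ for the least denominator of a fraction in $x+\delta\scrA$. Chen and Haynes \cite{CH} showed that its mean over $x\in[0,1]$ is asymptotic to $\frac{16}{\pi^2}\delta^{-1/2}$ as $\delta\to0$. The corresponding statement for the mean over the points $x=j/N$, with $\delta=1/N$ and $\scrA=(0,1]$, is the Kruyswijk--Meijer conjecture \cite{KM}. It was proved by Balazard and Martin \cite{BM}, whose error term was improved by Shparlinski \cite{Sh}. Artiles \cite{Ar} obtained a limit distribution for continuous sampling by passing to the space of lattices. Marklof \cite{Ma} then proved convergence of the distribution and the moments, in every dimension and for both kinds of sampling. Our purpose is to give a simpler proof of these results, \cite[Propositions 1--6]{Ma}, under the same hypotheses.

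In dimension one they read as follows. Let $\scrT=\{(u,v)\in(0,1]^2: u+v>1\}$ and
\begin{equation}\label{eta}
\eta(s)=\tfrac{12}{\pi^2}\,s\,\vol\{(u,v)\in\scrT: uv<s^{-2}\}.
\end{equation}
This is the density $\frac6{\pi^2}sH(\frac3{\pi^2}s^2)$ of \cite{Ma}, where $H$ is Hall's distribution \cite{Hall}.

\begin{prop}\label{one}
Fix an interval $\scrD\subset[0,1]$ of positive length, $x_0\in\RR$ and $c>0$. Let $\xi$ be uniformly distributed either in $\scrD$, or in $x_0+(N^{-1}\ZZ\cap\scrD)$ with $N\geq c/\delta$. Then, for $L>0$ and $\alpha\in\CC$ with $|\Re\alpha|<2$, as $\delta\to0$,
\begin{align}
\PP\big(\delta^{1/2}q_{\min}(\xi,\delta,\scrA)>L\big)&\to\int_L^\infty\eta(s)\,ds,\\
\delta^{\alpha/2}\,\EE\big(q_{\min}(\xi,\delta,\scrA)^\alpha\big)&\to M(\alpha):=\int_0^\infty s^\alpha\eta(s)\,ds.
\end{align}
\end{prop}

\begin{proof}
Convergence is the case $n=1$ of Propositions \ref{dist} and \ref{mom} below, which also show that the limit law does not depend on the sampling. To identify it we use the classical calculation of \cite{Hall,KZ}. Take $\xi$ uniform in $[0,1]$, and let $Q=L\delta^{-1/2}$ run through the integers. The Farey fractions of order $Q$ cut $\RR/\ZZ$ into arcs of length $1/(qq')$, one for each coprime pair $(q,q')\in Q\scrT$. Up to a null set, $\xi+\delta\scrA$ contains such a fraction precisely when its left endpoint lies within $\delta$ of the right end of its arc. Coprime pairs have density $6/\pi^2$, so
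\begin{equation}
\PP(q_{\min}\leq Q)=\sum_{(q,q')}\min\Big(\delta,\frac1{qq'}\Big)
\to\frac6{\pi^2}\iint_\scrT\min\Big(L^2,\frac1{uv}\Big)\,du\,dv .
\end{equation}
By Fubini's theorem the right hand side equals $\int_0^L\eta(s)\,ds$.
\end{proof}

Formula \eqref{eta} gives
\begin{equation}
M(\alpha)=\frac{12}{\pi^2(\alpha+2)}\iint_\scrT\frac{du\,dv}{(uv)^{1+\alpha/2}}
=\frac{12}{\pi^2(\alpha+2)}\bigg(\frac4{\alpha^2}-\frac{\Gamma(-\alpha/2)^2}{\Gamma(1-\alpha)}\bigg).
\end{equation}
(For $\Re\alpha<0$, subtract Dirichlet's integral over $u+v\leq1$ from the integral over the unit square; then continue analytically.) In particular $M(1)=16/\pi^2$.

The proof of convergence in \cite{Ma} is the only one we know in full generality, and the sequel \cite{Malog} relies on it. Convergence in distribution is taken there from \cite{Farey,MS}, and rests on the equidistribution of expanding horospheres, a consequence of mixing. Positive moments require coordinates on a Siegel set, a lemma of Str\"ombergsson \cite{St}, and a multi-parameter dyadic estimate extracted from a proof of Kim and Marklof \cite{Kim}. Negative moments need a separate count. Each of these three steps is then adapted to discrete sampling.

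We use instead a single inequality, Proposition \ref{thick}, which is proved by a change of variables. It says that a bounded perturbation of our random lattice has law at most a constant times Haar measure. Hence no mass escapes, limit points are identified by ergodicity alone, and tail bounds are needed only for Haar measure, where duality reduces the upper tail to the lower one. The ergodicity and the tail bounds are proved below. Apart from basic measure theory, including the standard facts on weak convergence \cite{Bi}, we quote only the existence and uniqueness of the invariant probability measure on the space of lattices, which is needed to state the results, and Minkowski's second theorem.

Section \ref{secMain} states the limit theorems in dimension $n$ and deduces them from two facts. The first is the inequality just described, proved in Section \ref{secThick}. The second is equidistribution, which is derived from the first in Section \ref{secEqui}.

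The individual devices are not new. The translation into lattices is that of \cite{Ar,Farey,Ma}. Thickening a horosphere is an idea of Margulis, normally used together with mixing \cite{EM}; it is also how statements about Haar-typical lattices are passed to horospheres in \cite{KlM}. Proposition \ref{erg} is a special case of Moore's theorem \cite{Mo}, and we prove it by the usual Mautner argument, cf.\ \cite{Be}. Proposition \ref{unthick} is an abstract form of the broadening argument that \cite[Proposition 9]{Ma} credits to Einsiedler. It serves there to pass from continuous to discrete sampling, and here it yields the continuous case too. The upper bound in \eqref{transfer} is classical transference in the manner of Khintchine and Mahler, cf.\ \cite{Ca}. Our contribution is the way these are combined. We do not revisit the further results of \cite[Sections 5 and 6]{Ma} on the distance function and on resonance orders.

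\section{Distribution and moments in arbitrary dimension}\label{secMain}

Fix $n\geq1$ and put $d=n+1$. Let $\scrA\subset\RR^n$ and $\scrD\subset[0,1]^n$ be bounded sets, each having an interior point and a Lebesgue-null boundary, and let
\begin{equation}
q_{\min}(\vecx,\delta,\scrA)=\min\{q\in\NN: q^{-1}\ZZ^n\cap(\vecx+\delta\scrA)\neq\emptyset\}.
\end{equation}
Fix also $\vecx_0\in\RR^n$, $c>0$ and an arbitrary sequence $\delta_i\to0$ in $(0,1]$. Throughout, $(\vecxi_i)$ is a sequence of random vectors of one of two kinds:
\begin{itemize}
\item[(C)] $\vecxi_i$ is uniformly distributed in $\scrD$;
\item[(D)] $\vecxi_i$ is uniformly distributed in $\vecx_0+(N_i^{-1}\ZZ^n\cap\scrD)$, where $N_i\geq c/\delta_i$.
\end{itemize}
Since $\scrD$ is Jordan measurable,
\begin{equation}\label{count}
\#(N_i^{-1}\ZZ^n\cap\scrD)\sim N_i^n\vol\scrD .
\end{equation}
We may therefore assume that the set in (D) is non-empty, and normalising sums by $N_i^n\vol\scrD$, as in \cite{Ma}, gives the same limits. Implied constants never depend on $i$, on $L$ or on the lattice.

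Let $G=\SL(d,\RR)$. We identify $X=\SL(d,\ZZ)\backslash G$ with the space of lattices $\Lambda=\ZZ^dg$ of covolume one, and denote its $G$-invariant probability measure by $\mu$. Define
\begin{equation}
\fC_L=\{(y\vecv,y):\vecv\in\scrA,\ 0<y\leq L\},\qquad
\Psi(\Lambda)=\min\{L>0:\Lambda\cap\fC_L\neq\emptyset\}.
\end{equation}
The cone $\fC_L=L\fC_1$ is bounded, has null boundary, and contains a ball of radius $r_0L$ for some fixed $r_0>0$. In particular the minimum exists and $0<\Psi<\infty$. The limit distribution will be
\begin{equation}
E_\scrA(L)=\mu\{\Psi>L\}.
\end{equation}
Note that $\fC_L$ misses $\Lambda$ if and only if it misses the set $\widehat\Lambda$ of primitive points of $\Lambda$. Applying $\diag(L^{1/n}1_n,L^{-1})\in G$ to the cone then shows that $E_\scrA$ is the function of the same name in \cite{Ma}.

With the matrices
\begin{equation}
h(\vecx)=\begin{pmatrix}1_n&\trans\vecnull\\-\vecx&1\end{pmatrix},\qquad
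a_\delta=\begin{pmatrix}\delta^{-1/d}1_n&\trans\vecnull\\ \vecnull&\delta^{n/d}\end{pmatrix}
\end{equation}
we form the random lattice
\begin{equation}\label{lattice}
\Lambda_i=\ZZ^dh(\vecxi_i)a_{\delta_i}
=\big\{\big(\delta_i^{-1/d}(\vecp-q\vecxi_i),\,\delta_i^{n/d}q\big):(\vecp,q)\in\ZZ^d\big\}.
\end{equation}
The point indexed by $(\vecp,q)$ lies in $\fC_L$ exactly when $0<\delta_i^{n/d}q\leq L$ and $\vecp/q\in\vecxi_i+\delta_i\scrA$. Thus
\begin{equation}\label{dict}
\delta_i^{n/d}q_{\min}(\vecxi_i,\delta_i,\scrA)=\Psi(\Lambda_i).
\end{equation}
We will use the following two facts. They are Propositions \ref{thick} and \ref{equi}, whose proofs take only notation from this section.
\begin{itemize}
\item[(I)] There are a constant $C$ and random elements $W_i$ of a fixed compact set $\Omega\subset G$ such that $\law(\Lambda_iW_i)\leq C\mu$ for all $i$.
\item[(II)] The law of $\Lambda_i$ converges weakly to $\mu$.
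\end{itemize}

The first limit theorem is \cite[Propositions 3 and 5]{Ma}.

\begin{prop}\label{dist}
In both cases {\rm(C)} and {\rm(D)}, and for every $L>0$,
\begin{equation}
\lim_{i\to\infty}\PP\big(\delta_i^{n/(n+1)}q_{\min}(\vecxi_i,\delta_i,\scrA)>L\big)=E_\scrA(L).
\end{equation}
\end{prop}

\begin{proof}
Let $\scrS\subset\RR^d$ be bounded with null boundary. For $\vecm\in\ZZ^d\setminus\{\vecnull\}$ the map $G\to\RR^d$, $g\mapsto\vecm g$, is a submersion, so the preimage of $\partial\scrS$ has Haar measure zero. Hence $\mu$-almost every lattice has no non-zero point on $\partial\scrS$. The function $\Lambda\mapsto\#(\widehat\Lambda\cap\scrS)$ is constant near any such lattice, because only finitely many $\vecm$ can contribute while $g$ stays in a compact set. Its level sets thus have $\mu$-null boundary, and (II) gives, for every integer $k\geq0$,
\begin{equation}\label{stats}
\PP\big(\#(\widehat\Lambda_i\cap\scrS)=k\big)\to\mu\{\Lambda:\#(\widehat\Lambda\cap\scrS)=k\}.
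\end{equation}
Take $k=0$ and $\scrS=\fC_L$, and use \eqref{dict}.
\end{proof}

If $\delta_i=Q_i^{-d/n}$, then $\#(\widehat\Lambda_i\cap\fC_1)$ counts the rational points of denominator at most $Q_i$ in $\vecxi_i+\delta_i\scrA$. So \eqref{stats} also contains the Farey and pigeonhole statistics of \cite[Propositions 7 and 8]{Ma}.

The second limit theorem is \cite[Propositions 4 and 6]{Ma}. We write $|dE_\scrA|$ for the probability measure $-dE_\scrA$ on $(0,\infty)$.

\begin{prop}\label{mom}
In both cases {\rm(C)} and {\rm(D)}, and for every $\alpha\in\CC$ with $|\Re\alpha|<n+1$,
\begin{equation}
\lim_{i\to\infty}\delta_i^{\alpha n/(n+1)}\,\EE\big(q_{\min}(\vecxi_i,\delta_i,\scrA)^\alpha\big)=\int_0^\infty L^\alpha\,|dE_\scrA(L)|,
\end{equation}
and the integral converges absolutely.
\end{prop}

\begin{proof}
Let $\ell(\Lambda)$ be the length of a shortest non-zero vector of $\Lambda$, and $\Lambda^*$ the dual lattice. We first show that
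\begin{equation}\label{transfer}
\ell(\Lambda)\ll\Psi(\Lambda)\ll\ell(\Lambda^*)^{-1}\qquad(\Lambda\in X).
\end{equation}
The lower bound holds because $\fC_1$ is bounded. By Minkowski's second theorem \cite[Chapter VIII]{Ca}, $\Lambda$ contains linearly independent vectors $\vecv_1,\ldots,\vecv_d$ with $\|\vecv_1\|\cdots\|\vecv_d\|\ll1$. Let $\vecv_d$ be the longest. Rounding coordinates with respect to these vectors shows that every ball of radius $d\|\vecv_d\|$ meets $\Lambda$, whence $\Psi(\Lambda)\leq d\|\vecv_d\|/r_0$. The linear form $\det(\vecv_1,\ldots,\vecv_n,\,\cdot\,)$ is non-zero and integer-valued on $\Lambda$, whence $\ell(\Lambda^*)\leq\|\vecv_1\|\cdots\|\vecv_n\|\ll\|\vecv_d\|^{-1}$. This proves \eqref{transfer}.

Next we check the familiar bound
\begin{equation}\label{short}
\mu\{\ell(\Lambda^*)<r\}=\mu\{\ell(\Lambda)<r\}\leq2^nr^d\qquad(r>0).
\end{equation}
Since $(\Lambda g)^*=\Lambda^*\trans g^{-1}$, the image of $\mu$ under duality is $G$-invariant and so equals $\mu$. This gives the equality. For the inequality, consider \eqref{lattice} in case (C) with $\scrD=[0,1]^n$. For large $i$, a non-zero vector of length less than $r$ has, up to sign, $1\leq q<r\delta_i^{-n/d}$, and each coordinate of $q\vecxi_i$ is within $r\delta_i^{1/d}$ of an integer. Summing over $q$, we see that such a vector exists with probability at most $r\delta_i^{-n/d}(2r\delta_i^{1/d})^n=2^nr^d$. As $\{\ell<r\}$ is open, (II) yields \eqref{short}.

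Now return to the given sequence $(\vecxi_i)$, and put $T_i=\max(\Psi(\Lambda_i),\Psi(\Lambda_i)^{-1})$. Multiplication by an element of $\Omega$ changes $\ell(\Lambda)$ and $\ell(\Lambda^*)$ by bounded factors. So if $T_i>L$, then by \eqref{transfer} either $\Lambda_iW_i$ or its dual has a non-zero vector of length $\ll1/L$. By (I) and \eqref{short},
\begin{equation}
\PP(T_i>L)\ll L^{-d}.
\end{equation}
Hence $\sup_i\EE (T_i^\beta)<\infty$ for $|\Re\alpha|<\beta<d$. As $|\Psi(\Lambda_i)^\alpha|\leq T_i^{|\Re\alpha|}$, the variables $\Psi(\Lambda_i)^\alpha$ are uniformly integrable. By Proposition \ref{dist}, the law of $\Psi(\Lambda_i)$ converges weakly to $|dE_\scrA|$ on $(0,\infty)$, where $L\mapsto L^\alpha$ is continuous. Together these two statements give the integrability of the limit and the convergence of the expectations.
\end{proof}

\section{Thickening the sample}\label{secThick}

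Put $t_i=\delta_i$ in case (C) and $t_i=\lceil N_i\delta_i\rceil/N_i$ in case (D). Then
\begin{equation}
\tau_i:=t_i/\delta_i\in[1,1+c^{-1}].
\end{equation}
Let $\vecs$ be uniformly distributed in $[0,1)^n$ and independent of $\vecxi_i$. The sampling enters only through the following two properties.
\begin{itemize}
\item[(S1)] The vectors $\vecxi_i+t_i\vecs$ lie in a fixed bounded set and have uniformly bounded densities.
\item[(S2)] For each $\veck\in\ZZ^n$, the total variation distance between the laws of $\vecxi_i+t_i\veck$ and $\vecxi_i$ tends to zero.
\end{itemize}

To verify (S1), note that the density at $\vecx$ is $t_i^{-n}\PP(\vecxi_i\in\vecx-t_i[0,1)^n)$. In case (C) this is at most $1/\vol\scrD$. In case (D) the cube contains exactly $(N_it_i)^n$ points of $\vecx_0+N_i^{-1}\ZZ^n$, so the density is bounded by \eqref{count}.

As for (S2), translation by $t_i\veck$ preserves Lebesgue measure and, in case (D), the grid. The distance is therefore the proportion of points of $\scrD$, respectively of $N_i^{-1}\ZZ^n\cap\scrD$, that are moved out of $\scrD$. These points lie within $t_i\|\veck\|$ of $\partial\scrD$. In case (D), attach to each of them a grid cube of side $N_i^{-1}\leq t_i$. In both cases the proportion is then bounded by a constant times the volume of the $t_i(\|\veck\|+\sqrt n)$-neighbourhood of $\partial\scrD$. This volume tends to zero because $\partial\scrD$ is a compact null set.

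For $B\in\GL(n,\RR)$ and $\vecb\in\RR^n$ let
\begin{equation}
u(B,\vecb)=\begin{pmatrix}B&\trans\vecb\\ \vecnull&(\det B)^{-1}\end{pmatrix}.
\end{equation}
Matrix multiplication shows that $u(B,\vecnull)$ normalises the abelian group $h(\RR^n)$, and that
\begin{equation}\label{comm}
a_\delta h(\vecx)=h(\delta\vecx)a_\delta,\qquad a_\delta\,u(B,\delta\vecb)=u(B,\vecb)\,a_\delta .
\end{equation}
From now on $B$ is uniformly distributed in the operator norm ball $\|B-1_n\|\leq\frac12$, and $\vecb$ in $[0,1]^n$, with $\vecxi_i,\vecs,B,\vecb$ independent. The perturbations
\begin{equation}
W_i=h(\tau_i\vecs)\,u(B,\delta_i\vecb)
\end{equation}
all take values in one compact set $\Omega\subset G$.

\begin{prop}\label{thick}
There is a constant $C$ such that $\law(\Lambda_iW_i)\leq C\mu$ for all $i$.
\end{prop}

\begin{proof}
By \eqref{comm},
\begin{equation}
\Lambda_iW_i=\ZZ^dg_i\,a_{\delta_i},\qquad g_i=h(\vecxi_i+t_i\vecs)\,u(B,\vecb).
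\end{equation}
The map $(\vecx,B,\vecb)\mapsto h(\vecx)u(B,\vecb)$ is a diffeomorphism from $\RR^n\times\GL(n,\RR)\times\RR^n$ onto the open set of matrices in $G$ with invertible upper left $n\times n$ block. Haar measure has a continuous positive density in these coordinates. By (S1), the $g_i$ therefore lie in a fixed compact set $K\subset G$ and have uniformly bounded densities with respect to Haar measure. The fibres of the projection $K\to X$ have at most $\#(\SL(d,\ZZ)\cap KK^{-1})<\infty$ elements, so $\law(\ZZ^dg_i)\leq C\mu$. Finally, $a_{\delta_i}$ preserves $\mu$.
\end{proof}

\section{Equidistribution}\label{secEqui}

For $\tau>0$ let $H_\tau=h(\tau\ZZ^n)$. We need the ergodicity of this group in the following form.

\begin{prop}\label{erg}
If $\nu$ is an $H_\tau$-invariant probability measure on $X$ with $\nu\leq C\mu$ for some $C$, then $\nu=\mu$.
\end{prop}

\begin{proof}
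Let $\phi\in L^2(\mu)$ be the density of $\nu$, and set $\Delta(g)=\|\phi(\,\cdot\,g)-\phi\|_2$. The action of $G$ on $L^2(\mu)$ is unitary and strongly continuous. So $\Delta$ is continuous, its zero set $S$ is a subgroup containing $H_\tau$, and $\Delta(g_1gg_2)=\Delta(g)$ for $g_1,g_2\in S$.

Fix $j\leq n$ and work in the copy of $\SL(2,\RR)$ acting on the coordinates $j$ and $d$. For $z\in\tau\NN$, the outer factors on the left of
\begin{equation}
\begin{pmatrix}1&0\\-z&1\end{pmatrix}
\begin{pmatrix}1&\frac1{2z}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\2z&1\end{pmatrix}
=\begin{pmatrix}2&\frac1{2z}\\0&\frac12\end{pmatrix}
\end{equation}
belong to $S$. Applying $\Delta$ and letting $z\to\infty$, we find that $D=\diag(2,\frac12)\in S$. If $g$ is an upper or lower triangular unipotent matrix in this copy, then $D^kgD^{-k}$ tends to the identity as $k\to-\infty$ or $k\to+\infty$, respectively. Since $\Delta(g)=\Delta(D^kgD^{-k})$, we get $g\in S$. As $j$ varies, these matrices and their commutators include all elementary unipotent matrices, which generate $G$. Thus $\nu$ is $G$-invariant.
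\end{proof}

This allows us to remove a perturbation.

\begin{prop}\label{unthick}
Let $Y\in X$ and $W\in G$ be independent random elements, with the identity in the support of $\law(W)$. Suppose that $\law(YW)\leq C\mu$, and that $\law(Yw)$ is $H_\tau$-invariant for every value $w$ of $W$. Then $\law(Y)=\mu$.
\end{prop}

\begin{proof}
Let $V$ be an open neighbourhood of the identity. The law of $YW$ conditioned on $W\in V$ is at most $C\mu/\PP(W\in V)$, and is an average of $H_\tau$-invariant measures. By Proposition \ref{erg} it equals $\mu$. As $V$ shrinks to the identity, it converges weakly to $\law(Y)$.
\end{proof}

It remains to prove (II), which we do by removing the two factors of $W_i$ in turn.

\begin{prop}\label{equi}
In both cases {\rm(C)} and {\rm(D)}, the law of $\Lambda_i$ converges weakly to $\mu$.
\end{prop}

\begin{proof}
For compact $K\subset X$, Proposition \ref{thick} gives $\PP(\Lambda_i\notin K\Omega^{-1})\leq C\mu(X\setminus K)$, so the sequence is tight. By Prokhorov's theorem we may assume that $\tau_i\to\tau\geq1$ and that $\Lambda_i$ converges in distribution to a random lattice $\Lambda$, and must show that $\law(\Lambda)=\mu$. Take $\Lambda$ independent of $(\vecs,B)$.

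By independence and the continuity of the action, $\Lambda_iW_i$ converges in distribution to $\Lambda h(\tau\vecs)u(B,\vecnull)$. Proposition \ref{thick} therefore implies
\begin{equation}\label{limdom}
\law\big(\Lambda h(\tau\vecs)u(B,\vecnull)\big)\leq C\mu .
\end{equation}
For $\veck\in\ZZ^n$ we have $\Lambda_ih(\tau_i\veck)=\ZZ^dh(\vecxi_i+t_i\veck)a_{\delta_i}$ by \eqref{comm}. The left hand side converges in distribution to $\Lambda h(\tau\veck)$ and, by (S2), the right hand side to $\Lambda$. So $\law(\Lambda)$ is $H_\tau$-invariant.

It follows that $\vecv\mapsto\law(\Lambda h(\tau\vecv))$ is $\ZZ^n$-periodic. Its average over a period, $\law(\Lambda h(\tau\vecs))$, is then invariant under the whole group $h(\RR^n)$. This invariance survives right translation by any fixed value of $u(B,\vecnull)$, which normalises that group. In view of \eqref{limdom}, Proposition \ref{unthick} applies to $Y=\Lambda h(\tau\vecs)$ and $W=u(B,\vecnull)$, and gives
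\begin{equation}
\law\big(\Lambda h(\tau\vecs)\big)=\mu .
\end{equation}
Each $\law(\Lambda h(\tau\vecv))$ is $H_\tau$-invariant, since $h(\RR^n)$ is abelian. So Proposition \ref{unthick} applies again, now to $Y=\Lambda$ and $W=h(\tau\vecs)$, and gives $\law(\Lambda)=\mu$.
\end{proof}

\end{document}
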